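\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\RePt}{\operatorname{Re}}
\newcommand{\ImPt}{\operatorname{Im}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbE}{\mathbb{E}}

\begin{document}

\title[The norm of the Cauchy--Szeg\H{o} projection]{The exact norm of the
Cauchy--Szeg\H{o} projection for large dimensions and exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the $L^p$ norm of the Cauchy--Szeg\H{o} projection on the Heisenberg
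group $\bbH^n$ when $n$ is large and $p$ or its conjugate exponent is at least $K^n$,
where $K$ is an absolute constant. The value is the one conjectured by C.~Liu.
As consequences we obtain the corresponding norms on the unit ball, and the sharp
exponent in Zygmund's integrability theorem for the Cauchy--Szeg\H{o} projection in
high dimensions.
\end{abstract}

\maketitle

\section{Introduction}

Let $\calU^n=\{(z',z_{n+1})\in\bbC^{n}\times\bbC:\ImPt z_{n+1}>|z'|^2\}$. Its boundary
is a copy of the Heisenberg group, with Haar measure $d\beta=dz'\,d(\RePt z_{n+1})$.
The Cauchy--Szeg\H{o} projection is the orthogonal projection of $L^2(b\calU^n)$ onto
the Hardy space:
\[
(C_{\calU^n}\phi)(z)=\frac{n!}{4\pi^{n+1}}\int_{b\calU^n}
\Big[\frac i2(\bar u_{n+1}-z_{n+1})-z'\cdot\overline{u'}\Big]^{-n-1}\phi(u)\,d\beta(u).
\]
On the boundary it is a singular integral, bounded on $L^p$ for $1<p<\infty$ by a
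theorem of Kor\'anyi and V\'agi \cite{KV}. Write $q=p/(p-1)$ and
\[
N(\nu,p):=\frac{\Gamma(\nu/p)\,\Gamma(\nu/q)}{\Gamma^2(\nu/2)}.
\]
Liu \cite[Theorems 1 and 5]{Liu17} proved that
\begin{equation}\label{eq:liu}
\|C_{\calU^n}\|_{p\to p}\ \geq\ \|P_{\calU^{n-1}}\|_{p\to p}\ \geq\ N(n+1,p),
\end{equation}
where $P_{\calU^{n-1}}$ is the Bergman projection, and conjectured that equality holds
throughout. Our main result proves this in a range of dimensions and exponents.

\begin{thm}\label{thm:main}
There is an absolute constant $K$ such that
\[
\|C_{\calU^n}\|_{p\to p}=
\frac{\Gamma\big(\frac{n+1}p\big)\Gamma\big(\frac{n+1}q\big)}{\Gamma^2\big(\frac{n+1}2\big)}
\]
whenever $n\geq K$ and $\max\{p,q\}\geq K^n$.
\end{thm}

For $n=0$ the formula holds for all $p$, by the theorem of Hollenbeck and Verbitsky
\cite{HV}. Their proof depends on the fact that the complementary projection has
antiholomorphic range, which is false for $n\geq1$. We know of no earlier evaluation of
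$\|C_{\calU^n}\|_{p\to p}$ for any $n\geq1$ and $p\neq2$. Dall'Ara and Lamel \cite{DL}
record these constants as unknown, and show that they bound from below the norm of the
Szeg\H{o} projection of every compact pseudoconvex hypersurface in $\bbC^{n+1}$.
For Bergman projections, two-sided estimates are given in
\cite{Zhu,Dos,Liu15,LPZ,Liu17}. The upper bounds in the last three papers come from
the modulus of the kernel. This gives nothing for $C_{\calU^n}$, whose kernel is not
locally integrable.

By \eqref{eq:liu}, Theorem \ref{thm:main} also evaluates $\|P_{\calU^{n-1}}\|_{p\to p}$.
It passes to the ball as well, where the corresponding Bergman conjectures were made in
\cite{Liu15,LPZ}. Let $P_{m,\alpha}$ be the Bergman projection of the unit ball of
$\bbC^m$ for the measure $(1-|z|^2)^\alpha dV$, acting on $L^p$ of that measure. Let
$P_{m,-1}$ be the Cauchy--Szeg\H{o} projection of the sphere.

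\begin{cor}\label{cor:ball}
Let $m\geq1$ and $\alpha\geq-1$ be integers. If $m+\alpha\geq K$ and
$\max\{p,q\}\geq K^{m+\alpha}$, then $\|P_{m,\alpha}\|_{p\to p}=N(m+\alpha+1,p)$.
\end{cor}

A second consequence is the sharp form of Zygmund's integrability theorem.

\begin{cor}\label{cor:exp}
Let $n\geq K$, let $B\subset b\calU^n$ be a Kor\'anyi ball, and let $c>0$. Then
\[
\sup_{|\phi|\leq \mathbf 1_B}\int_B\exp\big(c\,|C_{\calU^n}\phi|\big)\,d\beta<\infty
\quad\text{if and only if}\quad c<\frac{n+1}{n!}\,\Gamma^2\Big(\frac{n+1}2\Big).
\]
\end{cor}

We have not computed $K$, and we make no claim about the conjecture for small $n$ or
for the remaining exponents.

The idea of the proof is as follows. Near a single point singularity, the normalized
projection is Hardy's averaging operator up to terms of order $1/p$, and the remainder
in Hardy's inequality absorbs these terms. The difficulty is that a function may have
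arbitrarily many singularities, at all scales, and no constant factor may be lost in
separating them. We arrange the level sets in a tree and cut the tree into chains, each
of which follows one singularity. In high dimensions, the cost of starting the chains
turns out to be smaller than the remainders and end terms that the chains supply. The
main input here is the exact norm of the Fock projection, which Gryc and Kemp \cite{GK}
derived from Lieb's theorem on Gaussian kernels \cite{Lieb}.

Section 2 fixes notation and recalls known facts. Section 3 contains the estimates that
are uniform in the dimension. Theorem \ref{thm:main} is proved in Section 4, and the
corollaries in Section 5.

\section{Preliminaries}

Throughout, $\nu=n+1$ is large and $C$ denotes an absolute constant.
\emph{The notation $X\lesssim Y$ means $X\leq C^\nu Y$}, and $X\approx Y$ means
$X\lesssim Y\lesssim X$. We write $(a)_x=\Gamma(a+x)/\Gamma(a)$.

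\subsection{Heisenberg group}
Put $z=z'$ and $w=-iz_{n+1}$, so that $\calU^n=\{\RePt w>|z|^2\}$. We denote the
boundary by $\bbH$ and its generic point by $v=(\zeta,\omega)$. Let
\[
\varrho\big((z,w),v\big)=w+\bar\omega-2z\cdot\bar\zeta .
\]
For $u\in\bbH$ and $y>0$, let $u+y$ be the point obtained by adding $y$ to the last
coordinate of $u$. We call $y$ its height. On $\bbH\times\bbH$ we have
$\RePt\varrho\geq0$, and the square root of $d=|\varrho|$ is a metric \cite{Cyg}. Let
$B(u,t)=\{v:d(u,v)<t\}$, and normalize the Haar measure $dv$ by $|B(u,t)|=t^\nu$.
A translation and a dilation take any pair $(u,y)$ to $(0,1)$; see
\cite[Chapter XII]{Ste}.

We have $dv=\nu I_\nu^{-1}(\RePt\omega)^{n-1}dm_2(\omega)\,d\sigma(\zeta/|\zeta|)$, where
$I_a=\int_{\mathbb R}(1+x^2)^{-a/2}dx$ and $\sigma$ is normalized surface measure.
With $\omega=te^{i\theta}$, polar coordinates read
\[
d\tau:=|\omega|^{-\nu}dv,\qquad \int g\,d\tau=\nu\int_0^\infty \bbE g(t)\,\frac{dt}t,
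\]
where $\bbE g(t)$ is the mean of $g$ over $\{|\omega|=t\}$. Define
\[
Hh=\frac1\nu\int\frac{h(v)\,dv}{\varrho(\cdot,v)^{\nu}},\qquad
Gh=-\partial_wHh=\int\frac{h(v)\,dv}{\varrho(\cdot,v)^{\nu+1}}.
\]
Then $C_{\calU^n}=\Gamma(\nu)\Gamma(\nu/2)^{-2}H$. Differences of values of $Hh$ make
sense also for bounded $h$. Let
\[
\calP_{u,y}(v)=y\,|\varrho(u,v)+y|^{-\nu-1},\qquad
\calP=\calP_{0,1}\approx(1+|\omega|)^{-\nu-1}.
\]
A beta integral and the log-convexity of $\Gamma$ give
\begin{equation}\label{eq:b}
b:=\int\calP_{u,y}\,dv=\frac{\nu\,\Gamma^2(\nu/2)}{2\,\Gamma^2((\nu+1)/2)},
\qquad 1\leq b\leq1+\frac1\nu .
\end{equation}
In particular, $|Gh(u+y)|\leq b\|h\|_\infty/y$.

\subsection{Homogeneous functions}
Let $\phi_a=|\omega|^{-\nu}\bar\omega^{\nu-a}$. These are homogeneous versions of the
test functions in \cite{Liu17}. We have
\begin{equation}\label{eq:hom}
H\phi_a=\frac{\Gamma(a)\Gamma(\nu-a)}{\Gamma(\nu)}\,w^{-a}\quad(0<a<\nu),
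\qquad G\phi_0=\frac1w .
\end{equation}
Indeed, by unitary invariance $H\phi_a$ depends only on $w$. For $w>0$ it is the mean
over $\theta$ of
$\int_0^\infty(te^{-i\theta})^{\nu-a}(w+te^{-i\theta})^{-\nu}dt/t$, and rotating the ray
gives a beta integral. The same argument applies to $G\phi_0$.

\subsection{Maximal functions}
By \cite{NT}, the centered Hardy--Littlewood operator $\calM$ on $\bbH$ has weak
$(1,1)$ norm at most $C\nu\log\nu$. Since $|\varrho+y|^2\geq d^2+y^2$,
\begin{equation}\label{eq:max}
\sup_{y>0}\int|h|\,\calP_{u,y}\,dv\leq2\nu\,\calM h(u).
\end{equation}

\subsection{Homogeneous polynomials}
Let $\Pi_kh(z)=\frac{(n)_k}{k!}\int h(\eta)(z\cdot\bar\eta)^kd\sigma(\eta)$ be the
orthogonal projection onto the homogeneous holomorphic polynomials of degree $k$ on the
unit sphere of $\bbC^n$.

\begin{lem}\label{lem:Pik}
If $1<r<\infty$, $r'=r/(r-1)$ and $j=k/2$, then
\[
\|\Pi_k\|_{r\to r}\leq\Big(\frac{rr'}4\Big)^{j}
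\frac{(n)_k}{(n)_{rj}^{1/r}\,(n)_{r'j}^{1/r'}} .
\]
\end{lem}

\begin{proof}
By \cite{GK}, the operator
$g\mapsto\pi^{-n}\int e^{z\cdot\bar\zeta-|\zeta|^2}g(\zeta)\,dm(\zeta)$ has norm
$(2/r)^{n/r}(2/r')^{n/r'}$ on $L^r(\bbC^n,e^{-r|z|^2/2}dm)$. Apply it to
\[
g(\zeta)=h(\zeta/|\zeta|)\,|\zeta|^{(r'-1)k}e^{(1-r'/2)|\zeta|^2}.
\]
Put $S(a)=\pi^{-n}\int|\zeta|^{ak}e^{-a|\zeta|^2/2}dm=(2/a)^{n+aj}(n)_{aj}$. The part of
degree $k$ of the image is $S(r')\,\Pi_kh/(n)_k$. Taking a homogeneous part is a
contraction, so
\[
S(r)^{1/r}S(r')\,\|\Pi_kh\|_r\leq(n)_k\,(2/r)^{n/r}(2/r')^{n/r'}S(r')^{1/r}\|h\|_r.
\qedhere
\]
\end{proof}

\section{Technical lemmas}

From now on
\[
r=(n-1)/50,\qquad B_i=B(0,4^i\cdot10^8)\quad(i=0,1,2).
\]
Note that $X\lesssim Y$ implies $X^{1/r}\leq CY^{1/r}$.

\subsection{Taylor coefficients}
Write $h_\omega(\eta)=h(\sqrt{\RePt\omega}\,\eta,\omega)$, $X=\RePt w$ and $j=k/2$.
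Expanding the kernel in powers of $z$ gives $Gh=\sum_kG_k$, where
\begin{equation}\label{eq:Gk}
G_k(z,w)=X^{-1-j}\int(\Pi_kh_\omega)(z)\,d\mu_{k,w},\qquad
d\mu_{k,w}=\frac{(n+2)_k}{(n)_k}\frac{X^{1+j}(2|\zeta|)^k}{(w+\bar\omega)^{\nu+1+k}}\,dv.
\end{equation}
Since $4X|\zeta|^2\leq|w+\bar\omega|^2$,
\begin{equation}\label{eq:dens}
|d\mu_{k,w}|\leq(k+2)^2X\,|w+\bar\omega|^{-\nu-1}dv .
\end{equation}
Integrating first in $\ImPt\omega$ and using $I_{\nu+1+k}\leq I_\nu$, we find that
$\mu_{k,w}$ has total variation at most
\[
c_k:=(k+2)\,2^k\,\frac{(n)_j\,\Gamma(1+j)}{(n)_k}
=(k+2)(n+k)\int_0^1\big(4t(1-t)\big)^jt^{n-1}dt .
\]
Restricting the last integral to $t\geq1/2$ shows that $c_k\geq2^{1-n}$.

\begin{lem}\label{lem:local}
If $\nu^{-10}\leq y\leq1$, then $\|Gh(\cdot+y)\|_{L^r(B_1)}\leq C\|h\|_{L^r(\calP)}$.
\end{lem}

\begin{proof}
Use Lemma \ref{lem:Pik} and the inequalities
$\log(x-1)\leq\Gamma'(x)/\Gamma(x)\leq\log x$. As $(n-1)/r=50$ and $(n-1)/r'=n-51$, we get
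\begin{align*}
\log\frac{c_k\|\Pi_k\|_{r\to r}}{k+2}
&\leq\int_0^j\log\frac{(x+1)(x+n)}{(x+50)(x+n-51)}\,dx\\
&\leq-49\log\Big(1+\frac j{50}\Big)+51\log\Big(1+\frac j{n-51}\Big).
\end{align*}
Translate $B_1$ into a region $\{|\zeta|\geq1,\ |\omega|\leq C\}$. This changes $\calP$ by
a factor at most $C^\nu$. For the relevant $w$, H\"older's inequality and \eqref{eq:dens}
give
\[
\int\|h_\omega\|_{L^r(\sigma)}|d\mu_{k,w}|\leq C(k+2)\,c_k\|h\|_{L^r(\calP)}.
\]
Hence the $L^r$ mean of $Gh(\cdot,w)$ over the sphere $|z|^2=X-y$ is at most
\[
C\|h\|_{L^r(\calP)}\sum_k\big((k+1)^{-47}+n^{-51}(k+1)^4\big)e^{-ky/C}
\leq C(1+n^{-51}y^{-5})\|h\|_{L^r(\calP)} .
\]
It remains to integrate in $w$. The region has measure $\lesssim1$.
\end{proof}

\subsection{Oscillation near the boundary}

\begin{lem}\label{lem:global}
We have $\big\|\sup_{y>0}|Hh(\cdot+y)|\big\|_r\leq C\nu^{-1}\|h\|_r$.
\end{lem}

\begin{proof}
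We may assume $h\in C_c^\infty$. Let $Q_yh=y\,Gh(\cdot+y)$. Take $y=\nu^{-10}$ in Lemma
\ref{lem:local}, raise to the power $r$ and integrate over all translates. This gives
$\|Q_y\|_{r\to r}\leq C\nu^{-10}$, and by dilation the bound holds for every $y$.

We now use the interpolation device of \cite{DR} for the operator
$Q:(g_y)\mapsto(Q_yg_y)$, with inner norms taken with respect to $dy/y$. Its norm on
$L^r(L^r)$ is at most $C\nu^{-10}$. The kernel of $Q_y^*$ has modulus $\calP_{u,y}(v)$.
So $Q^*$ has norm at most $2$ on $L^{r'}(L^{r'})$ and, by \eqref{eq:max} and the
Marcinkiewicz theorem, at most $C\nu^4$ on $L^{r'}(L^\infty)$. By interpolation and
duality, $Q$ has norm at most $C\nu^4$ on $L^r(L^{r'})$. Interpolating once more, its
norm on $L^r(L^2)$ is at most $C\nu^{-3}$.

Let $h_y$ be the one-dimensional Poisson integral of $h$ in the variable
$\ImPt\omega$. Then $y^2(\partial_w^2Hh)(\cdot+2y)=-Q_y(y\partial_yh_y)$. On each
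half-plane $z=\text{const}$ apply the maximal theorem and the Littlewood--Paley
inequalities, whose constants are $O(r)$. We obtain
\[
\big\|\sup_y|Hh(\cdot+y)|\big\|_r\leq Cr\,\|Q(y\partial_yh_y)\|_{L^r(L^2)}
\leq Cr^2\nu^{-3}\|h\|_r .\qedhere
\]
\end{proof}

\begin{lem}\label{lem:deep}
Let $1/\nu\leq\delta\leq1/2$. If $u_i\in B_0$, $y_i\leq\delta$, and the balls
$B(u_i,y_i)$ are disjoint, then
\[
\sum_iy_i^\nu\,|Hh(u_i+y_i)-Hh(u_i+\delta)|^r\lesssim\delta^r\int|h|^r\calP\,dv .
\]
\end{lem}

\begin{proof}
Let $h^\#(u)$ be the oscillation of $Hh(u+y)$ over $0<y\leq2\delta$. Split $h=h_1+h_2$
with $h_1=h\mathbf 1_{B_2}$. Lemma \ref{lem:global} gives
$\|h_1^\#\|_r\leq C\nu^{-1}\|h\|_{L^r(\calP)}$. Next,
$h_2^\#(u)\leq\int_0^{2\delta}|Gh_2(u+y)|\,dy$. For $y\geq\nu^{-10}$ we use Lemma
\ref{lem:local}. For smaller $y$ and $u\in B_1$, H\"older's inequality gives
\[
|Gh_2(u+y)|\leq\int|h_2(v)|\,d(u,v)^{-\nu-1}dv\leq C\nu\|h\|_{L^r(\calP)}.
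\]
Altogether, $\|h^\#\|_{L^r(B_1)}\leq C\delta\|h\|_{L^r(\calP)}$.

In coordinates centered at $u_i$, apply the sub-mean value inequality to
$|Hh(z,w)-Hh(z,w+\delta-y_i)|^r$ on $\{|z|^2<y_i/2,\ |w-y_i|<y_i/2\}$. It shows that the
$i$th term of the sum is $\lesssim\int_{B(u_i,y_i)}(h^\#)^r\,dv$.
\end{proof}

\subsection{Bounded functions at bounded heights}
Let $\mathcal K_\delta=\{u+y:u\in B_0,\ \delta\leq y\leq21\}$.

\begin{lem}\label{lem:compact}
Let $0<\delta<1$ and $|h|\leq1$.
\begin{enumerate}
\item[(i)] The set of $u\in B_0$ such that $|Gh(u+y)|\geq1/2$ for some $y\in[\delta,1]$
is covered by $N_\delta$ balls of radius $16$, where $N_\delta$ depends only on $\delta$.
\item[(ii)] For each $\epsilon>0$ there is $\epsilon'>0$, depending only on $\epsilon$ and
$\delta$, such that $\|h\|_{L^2(\calP)}\leq\epsilon'$ implies $|Gh|\leq\epsilon$ on
$\mathcal K_\delta$.
\item[(iii)] If $d(u,u')\leq y$, then $|Hh(u+y)-Hh(u'+y)|\leq C$.
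\end{enumerate}
\end{lem}

\begin{proof}
On $\mathcal K_\delta$ the variable $w$ lies in a compact subset of the right half-plane
which does not depend on $n$, and $|z|^2\leq X-\delta$. We have
$|Gh|\leq2/(X-|z|^2)$. Cauchy's estimates on complex lines therefore show that, for all
such $(z,w)$, the series $\sum G_k$ converges uniformly and is equicontinuous in $w$,
uniformly in $n$ and $h$.

A homogeneous polynomial $g$ of degree $k$ is a symmetric tensor, of Hilbert--Schmidt
norm $((n)_k/k!)^{1/2}\|g\|_{L^2(\sigma)}$. Since $(n)_j^2\leq(n)_k$, the number
$(n)_k^{1/2}c_k$ is bounded in terms of $k$. By \eqref{eq:Gk}, the Hilbert--Schmidt norm
of $G_k(\cdot,w)$ is bounded in terms of $k$ and $\delta$.

(i) Approximate $Gh$ within $1/16$ by the polynomials $\sum_{k\leq k_0}G_k(z,w_i)$, where
$\{w_i\}$ is a finite net. For each of these finitely many tensors $g$, the map
$e\mapsto g(e,\cdot,\dots,\cdot)$ has bounded Hilbert--Schmidt norm. It is therefore as
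small as we please on a subspace of bounded codimension. So there is a subspace
$V\subset\bbC^n$, of dimension bounded in terms of $\delta$, whose orthogonal projection
$\pi_V$ satisfies $|Gh(z,w)-Gh(\pi_Vz,w)|\leq1/4$ on $\mathcal K_\delta$.

If $|Gh(z,w)|\geq1/2$, then $(\pi_Vz,w)$ has height at most $8$, so $|z-\pi_Vz|^2\leq8$.
The latter quantity is the $d$-distance between the boundary points
$(z,|z|^2+i\ImPt w)$ and $(\pi_Vz,|\pi_Vz|^2+i\ImPt w)$. Points of the second kind lie in
a bounded part of the Heisenberg group over $V$, which is covered by $N_\delta$ unit
balls. Finally, $(\sqrt8+1)^2<16$.

(ii) Let $w=X\in[2,3]$ and $x=|\zeta|^2/|X+\bar\omega|^2$. Then
$|1+\bar\omega|^2\leq(1-2x)|X+\bar\omega|^2$, so
\[
|d\mu_{k,X}|\leq C_k\,x^je^{-\nu x}\calP\,dv\leq C_k'\,\nu^{-j}\calP\,dv.
\]
Thus $|G_k(z,X)|\leq C_k''\|h\|_{L^2(\calP)}$ for $|z|=1$. For fixed $k$, the functions
$G_k(z,\cdot)$, over all $n$, $h$ and unit vectors $z$, form a normal family. Now (ii)
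follows from Vitali's theorem.

(iii) Take $u'=0$, $y=1$ and $u+1=(z,w)$. Then $|Hh(0,w)-Hh(0,1)|\leq2$, and
\[
Hh(z,w)-Hh(0,w)=\int_0^\infty\big(Gh(z,w+t)-Gh(0,w+t)\big)\,dt.
\]
By the Schwarz lemma the integrand is at most $C(1+t)^{-3/2}$ in modulus.
\end{proof}

\subsection{Truncated kernels}

\begin{lem}\label{lem:D}
Let $D(t)=\int\big|(1+\bar\omega)^{-\nu}-\mathbf 1_{|\omega|>t}\,\bar\omega^{-\nu}\big|\,dv$.
Then $|tD'(t)|\leq\nu$, and
\[
D(\nu)\leq3\nu,\qquad D(1)\geq\nu\log\nu-3\nu,\qquad D(1)+D(\nu^2)\leq(2\nu+3)\log\nu .
\]
\end{lem}

\begin{proof}
With $x=(1+1/\bar\omega)^{-\nu}$ we have
\[
D(t)=\int_{|\omega|\leq t}|x|\,d\tau+\int_{|\omega|>t}|1-x|\,d\tau,
\qquad|x|\leq|\omega|^\nu,\quad|1-x|\leq\nu/|\omega|.
\]
The first three claims follow from $\big||x|-|1-x|\big|\leq1\leq|x|+|1-x|$ and
$\int_{|\omega|\leq\nu}|x|\,d\tau\leq(\nu+1)b$. Next, $|x|+|1-x|$ is at most the length of
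the curve $y\mapsto(1+y/\bar\omega)^{-\nu}$, $y>0$. This length equals
$\nu\int_0^\infty|e^{i\theta}+y|^{-\nu-1}dy$, whose mean over $\theta$ is $b$. Hence
$D(1)+D(\nu^2)\leq4+2b\nu\log\nu$, and we apply \eqref{eq:b}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Put
\[
s=\frac\nu p,\qquad\gamma=\frac{\Gamma(\nu)}{\Gamma(1+s)\Gamma(\nu-s)},\qquad
T=\frac{C_{\calU^n}}{N(\nu,p)}=\gamma sH .
\]
By \eqref{eq:liu} and duality, it suffices to prove $\|T\phi\|_p\leq\|\phi\|_p$ for
$p\geq K^n$ and $\phi\in C_c^\infty(\bbH)$. Fix such a $\phi$ and let $f=T\phi$. One
integration by parts in $\ImPt\omega$ shows that $f$ is bounded. Also
$f=O(|w|^{-\nu})$ at infinity.

We shall choose a small absolute constant $\delta<10^{-3}$, and then take $K$ large in
terms of $\delta$. The constants $C$, including those in $\lesssim$, do not depend on
$\delta$. We write $o(1)$ for a quantity bounded by $C_\delta^\nu p^{-1/2}$, and hence by
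$\nu^{-3}$. Thus $\gamma=1+o(1)$, and Taylor's formula for $\log\Gamma$ gives
$\gamma^p\approx\nu^\nu$. Set
\[
R=10^5,\qquad\kappa=e^{-\sqrt\nu},\qquad J=\lceil\log\nu\rceil,\qquad
\lambda_k=e^{3ks}\quad(k\in\mathbb Z).
\]

\subsection{The stopping time}
Define
\[
M(u,y)=\Big(\frac1p\int|\phi|^{p/2}\calP_{u,y}\,dv\Big)^{2/p}.
\]
Suppose that $M(0,1)\leq\lambda$. Then $\int|\phi/\lambda|^r\calP\,dv\leq C$, and
\begin{equation}\label{eq:mean}
t^{-\nu}\int_{B(0,t)}|\phi/\lambda|^{p/2}dv\lesssim p\max\{t,t^{-\nu}\}\qquad(t>0).
\end{equation}
Truncate $\phi$ at modulus $\lambda$. By Jensen's inequality, the mean of
$(|\phi|/\lambda-1)_+$ over $B(0,t)$ is at most $(1+C^\nu pt)^{2/p}-1$ for $t\geq1$.
Therefore
\begin{equation}\label{eq:trunc}
\phi=\lambda(h+h'),\qquad|h|\leq1,\qquad\int|h'|(1+|\omega|)^{-\nu-1/2}dv=o(1).
\end{equation}
In particular, $Gh'=o(1)$ on $\mathcal K_\delta$.

Let $Y_k(u)$ be the largest $y$ with $\max\{|f(u+y)|,M(u,y)\}\geq\lambda_k$, or $0$ if there
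is none. This function is bounded, upper semicontinuous and of bounded support. Choose a
point $u$ where $Y_k$ is largest, put $y=Y_k(u)$, remove $B(u,Ry)$ from $\bbH$, and repeat
as long as $Y_k$ does not vanish on what remains. We call the pairs $x=(u,y)$ so obtained
the \emph{nodes of level $k$}. They have two properties.
\begin{itemize}
\item Distinct nodes of level $k$ satisfy $d(u,u')\geq R\max\{y,y'\}$. So the balls
$B(u,Ry/4)$ are disjoint.
\item If $Y_k(v)>0$, then $v\in B(u,Ry)$ for a node of level $k$ with $y\geq Y_k(v)$.
\end{itemize}
Let $\Omega_k$ be the union of the balls $B(u,4Ry)$ over the nodes of level $k$. Then
\begin{equation}\label{eq:outside}
|f|\leq\lambda_k\quad\text{and}\quad|\phi|\leq p^{2/p}\lambda_k
\qquad\text{a.e. on }\bbH\setminus\Omega_k .
\end{equation}

The \emph{weight} of a node of level $k$ is $W(x)=\lambda_k^py^\nu$. The node is
\emph{fresh} if $M(u,y)=\lambda_k$. Otherwise it is \emph{regular}, and then
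$|f(u+y)|=\lambda_k$. On $B(u,y)$, either $\calM f$ or $(\calM|\phi|^{p/2})^{2/p}$ is at
least a fixed multiple of $\lambda_k$. By the maximal theorem, the sum of all the weights
is finite.

The \emph{parent} of a node $(u',y')$ of level $k+1$ is the first chosen, hence a highest,
node $(u,y)$ of level $k$ with $u'\in B(u,4Ry)$. It satisfies $y\geq Y_k(u')$. A child
$x'$ of $x$ is \emph{heavy} if it is regular and $W(x')\geq\kappa W(x)$.

\begin{lem}\label{lem:children}
Let $x=(u,y)$ be a node of level $k$.
\begin{enumerate}
\item[(i)] A regular child $x'$ has $W(x')\leq e^3W(x)$ and $y'\leq y/16$. If it is heavy,
then $y'\geq y/21$.
\item[(ii)] If $x$ has no heavy child, its regular children have total weight at most
$3N_\delta\kappa W(x)$.
\item[(iii)] If $x$ has a heavy child $x'$, then every other regular child $x''$ satisfies
\[
d(u'',u')\geq1000y,\quad y''<\delta y,\quad
|H\phi(u''+y'')-H\phi(u''+\delta y)|\geq2\lambda_k .
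\]
These children are not heavy, and their total weight is $\lesssim\delta^rW(x)$.
\item[(iv)] If $x'$ is a heavy child of $x$ and $x''$ is a heavy child of $x'$, then
$d(u'',u')\leq y'/16$.
\end{enumerate}
\end{lem}

\begin{proof}
Normalize so that $x=(0,1)$ and $\lambda_k=1$, and let $h$ be as in \eqref{eq:trunc}.
A regular child has $|f(u'+y')|=e^{3s}$ and $|f(u'+1)|\leq1$. Hence
\begin{equation}\label{eq:rise}
|H\phi(u'+y')-H\phi(u'+1)|\geq3-o(1).
\end{equation}

(i) For $t\geq y'$ we have $M(u',t)\leq e^{3s}$, so $t|G\phi(u'+t)|\leq b+o(1)$. By
\eqref{eq:rise} and \eqref{eq:b}, $\log(1/y')\geq3-3/\nu$. For a heavy child,
$\log(1/y')\leq3+\nu^{-1/2}$ by definition.

(ii) By Lemma \ref{lem:deep}, the children with $y'\leq\delta$ and
$|H\phi(u'+y')-H\phi(u'+\delta)|\geq1$ have total weight $\lesssim\delta^r$. This is at most
$\kappa$ if $\delta$ is small. For every other regular child, \eqref{eq:rise} gives
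$|Gh(u'+t)|\geq1/2$ for some $t\in[\delta,1]$. So $u'$ lies in one of the $N_\delta$ balls
of Lemma \ref{lem:compact}(i).

A ball containing only one such point contributes less than $\kappa$. If it contains
several, each has $Ry'\leq64$, and the disjoint balls $B(u',Ry'/4)$ lie in a ball of
radius $64$. Their total weight is then at most $(256e^3/R)^\nu\leq\kappa$.

(iii) By \eqref{eq:rise} and the upper bound for $\log(1/y')$, there is $t_0\in[y',1]$ with
\begin{equation}\label{eq:tight}
t_0\,|G\phi(u'+t_0)|\geq1-\tfrac12\nu^{-1/2}.
\end{equation}
Move $(u',t_0)$ to $(0,1)$ for a moment, and multiply $h$ by a unimodular constant so that
$Gh(0,1)\geq1-\nu^{-1/2}$. Let $g_0=((1+\bar\omega)/|1+\bar\omega|)^{\nu+1}$. Every $g$ with
$|g|\leq1$ satisfies
\[
\int|g-g_0|^2\calP\,dv\leq2\big(b-\RePt Gg(0,1)\big).
\]
Applying this to $h$ and to $\phi_0$ gives $\|h-\phi_0\|_{L^2(\calP)}\leq C\nu^{-1/4}$.
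Now use Lemma \ref{lem:compact}(ii) and \eqref{eq:hom}. In the former normalization, for
large $\nu$,
\begin{equation}\label{eq:profile}
|G\phi(v+t)|\leq|\varrho(v,u')+t|^{-1}+10^{-4}\qquad(v\in B(0,16R),\ \delta\leq t\leq1).
\end{equation}
Any other child has $d(u'',u')\geq Ry'\geq1000$, so
$\int_\delta^1|G\phi(u''+t)|\,dt\leq1/100$. With \eqref{eq:rise} this gives the displayed
assertions. The bound for the total weight follows from Lemma \ref{lem:deep}.

(iv) Apply \eqref{eq:tight} to the pair $x',x''$ and compare with \eqref{eq:profile},
noting that $y''\geq21^{-2}>\delta$. For some $t\leq y'$ we get
$t\,(d(u'',u')^2+t^2)^{-1/2}\geq1-2\cdot10^{-4}$. Hence $d(u'',u')\leq t/16$.
\end{proof}

\subsection{Chains and their territories}
A \emph{chain} is a maximal sequence of nodes, each a heavy child of the preceding one.
By Lemma \ref{lem:children}(iii), the chains partition the nodes. Each chain is finite:
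there are no nodes of very high level, and an infinite sequence of regular ancestors
would contradict the decay of $f$.

Write a chain as $x_j=(u_j,y_j)$, $0\leq j\leq L$. We call $j$ the index of $x_j$, and
denote its level by $k_j$ and its weight by $W_j$. Thus
\[
16\leq y_j/y_{j+1}\leq21,\qquad\kappa\leq W_{j+1}/W_j\leq e^3.
\]
In particular, $W_i\approx W_j$ when $|i-j|\leq2J$. Let $o=u_L$. Lemma
\ref{lem:children}(iv) gives, for $1\leq j\leq L$,
\begin{equation}\label{eq:center}
d(o,u_j)\leq y_j/9,\quad\overline{B(o,y_j)}\subset B(u_j,2y_j),\quad
B(u_j,4Ry_j)\subset B(o,16^5y_j).
\end{equation}
Moreover,
\begin{equation}\label{eq:axis}
|f(o+y)|\leq\lambda_{k_j}\quad\text{and}\quad M(o,y)\leq\lambda_{k_j}
\qquad(y\geq y_j,\ 0\leq j\leq L).
\end{equation}
This is clear for $j=L$. If $j<L$ and $Y_{k_j}(o)>y_j$, then $o\in B(u,Ry)$ for a node of
level $k_j$ with $y>y_j$. Then $u_{j+1}\in B(u,4Ry)$, contrary to the definition of the
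parent.

Call a chain \emph{long} if $L>2J$, and set
\[
\calW_0=\sum_{\text{all chains}}W_0,\qquad\calW_1=\sum_{\text{long chains}}W_L .
\]
For a long chain and $J\leq j<L-J$, let $\Sigma_j=\{y_{j+1}<d(\cdot,o)\leq y_j\}$, and let
$\calA$ be the union of these shells. The \emph{territory} of the chain is
\[
E=\bigcup_{J\leq j<L-J}\Sigma_j\setminus\Omega_{k_j+6}.
\]
Let $E_0$ be the complement of the union of all territories. By \eqref{eq:center}, shells
of the same level $k_j$ from different chains are disjoint.

\begin{lem}\label{lem:territory}
The territories are pairwise disjoint, and
$\int_{E_0}|f|^pdv\lesssim\calW_0+\calW_1$. If a node $(u',y')$ has level $k_j+6$ and
$B(u',4Ry')$ meets $\Sigma_j$, then its index in its own chain is at most $6$.
\end{lem}

\begin{proof}
Suppose $v$ lies in shells $\Sigma_j$ and $\Sigma'_i$ of two different chains, with
$k'_i\geq k_j$. The second chain has no node $(u',y')$ of level $k_j$ and positive index,
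since $v$ would lie in both $B(u',2y')$ and $B(u_j,2y_j)$. Hence
$k_i'\geq k_j+J\geq k_j+6$. It follows that $Y_{k_j+6}(u'_i)\geq y'_i$, and so
$v\in\Omega_{k_j+6}$. This proves disjointness.

If the node in the last assertion had index at least $7$, its chain would contain a node
of level $k_j$ and positive index. By \eqref{eq:center} and the same disjointness, that
node would be $x_j$. But $B(u_{j+6},4Ry_{j+6})$ does not meet $\Sigma_j$.

Finally, let $v\in E_0$ with $f(v)\neq0$. Let $k$ be the largest level with
$v\in\Omega_k$, so that $|f(v)|\leq\lambda_{k+1}$. Then $v\in B(u_i,4Ry_i)$ for a node $x_i$
of level $k$ in some chain. If $J+5\leq i<L-J$, then $v\in\Sigma_j$ for some
$j\in[i-5,i]$, and $v$ belongs to the territory of that chain. This is excluded. The nodes
with any other index have total weight $\lesssim\calW_0+\calW_1$.
\end{proof}

\subsection{Hardy's operator along a chain}
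Fix a long chain and translate so that $o=0$. Put $e_s=\bbE e^{is\theta}$, which is real
and equal to $1+O(s^2)$, and $\bbE_sg=\bbE(e^{is\theta}g)/e_s$. Define
\[
\Phi=\phi/\phi_s,\qquad
A(t)=s\int_t^\infty(t/t')^s\,\bbE_s\Phi(t')\,\frac{dt'}{t'},\qquad
\Psi=\Phi-A,\qquad m=|A|^p .
\]
Functions of $t$ are regarded as functions on $\bbH$ through $t=|\omega|$. We have
\begin{equation}\label{eq:ode}
-tA'=s\,\bbE_s\Psi,\qquad
a(t):=\frac\gamma p\int_{|\omega|>t}\phi\,\bar\omega^{-\nu}dv=\gamma e_st^{-s}A(t).
\end{equation}

\begin{lem}\label{lem:m}
There is a number $\beta_0\approx1$, the same for all chains, such that
\[
m(y_J)\leq\beta_0W_0,\qquad m(y_{L-J})\geq\nu^{-4}\beta_0W_L .
\]
Moreover, $m\approx W_j$ on $\Sigma_j$, and $W_j\lesssim e^{(j-i)/100}W_i$ for $i\leq j$.
\end{lem}

\begin{proof}
Let $t=\xi y_j\in[y_L,y_0]$ with $\nu^{-4}\leq\xi\leq\nu^4$. By \eqref{eq:axis} we can apply
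\eqref{eq:trunc} at height $\min\{t,y_j\}$ with $\lambda=(1+o(1))\lambda_{k_j}$. This gives
\[
|a(t)-f(o+y_j)|\leq\lambda_{k_j}\big(D(\xi)+1\big)/p .
\]
For $j\geq1$, Lemma \ref{lem:compact}(iii) and \eqref{eq:trunc} give
$|f(o+y_j)|\geq(1-Cs)\lambda_{k_j}$. For $j=L$ we have $|f(o+y_L)|=\lambda_{k_L}$. With
$\Gamma_0=(\gamma e_s)^{-p}\approx\nu^{-\nu}$ it follows that
\[
m(t)\leq\Gamma_0\,\xi^\nu e^{D(\xi)+1}W_j,\qquad
m(t)\geq\Gamma_0\,\xi^\nu e^{-D(\xi)-2}|f(o+y_j)|^py_j^\nu,
\]
the second inequality for $j\geq1$.

Take $\beta_0=\Gamma_0e^{D(1)+1}$ and use Lemma \ref{lem:D}. The first inequality, with
$\xi\leq1$, gives $m(y_J)\leq\beta_0W_0$ and $m\lesssim W_j$ on $\Sigma_j$. The second, with
$j=L$ and $\xi\geq\nu^2$, gives the bound for $m(y_{L-J})$. With $j+J$ in place of $j$ and
$\xi\geq\nu$, it gives $m\gtrsim W_{j+J}\approx W_j$ on $\Sigma_j$.

Finally, $|a(y_j)|=(1+o(1))\lambda_{k_j}$, and \eqref{eq:trunc} gives
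\[
|a(y_{j+1})-a(y_j)|\leq s\lambda_{k_j}\big(\log(y_j/y_{j+1})+o(1)\big).
\]
Hence $m(y_{j+1})\leq e^{1/100}m(y_j)$ for $J\leq j<L-J$. This proves the last assertion.
\end{proof}

On $\calA$ put $\eta=\Phi/A$. Then $|\phi|^pdv=m|\eta|^pd\tau$, and
$m\,d\tau\approx\lambda_{k_j}^pdv$ on $\Sigma_j$. By Bernoulli's inequality,
\begin{equation}\label{eq:Delta}
\Delta(\eta):=|\eta|^p-1-p\RePt(\eta-1)\geq
\max\Big\{\frac p2|\eta-1|^2,\ \big(|\eta|^{p/2}-1\big)^2\Big\}.
\end{equation}
In what follows, $\sum'$ denotes a sum over the long chains. Define the finite quantities
\[
\calD=\sum\nolimits'\int_Em\,\Delta(\eta)\,d\tau,\qquad\calV=\int_{E_0}|\phi|^pdv .
\]
The nodes of index at most $6$ have total weight at most $C\calW_0$. Apply
\eqref{eq:mean} and H\"older's inequality at these nodes. Lemma \ref{lem:territory} then
yields
\begin{equation}\label{eq:holes}
\sum\nolimits'\int_{\calA\setminus E}m(1+|\eta|^r)\,d\tau\lesssim\calW_0,\qquad
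\sum\nolimits'\int_{\calA\setminus E}m|\eta|^{p/4}d\tau\lesssim\sqrt p\,\calW_0 .
\end{equation}

For $J\leq j<L-J$ we measure the distance from the homogeneous profile by
\[
\sigma_j=\int\min\Big\{\Big(\frac{y_j}{|\omega|}\Big)^{1/4},
\Big(\frac{|\omega|}{y_j}\Big)^{\nu/2}\Big\}\,
\chi\Big(\frac\Psi{A(y_j)}\Big)d\tau,\qquad\chi(x)=|x|^2+|x|^r .
\]

\begin{lem}\label{lem:sigma}
We have $\sigma_j\lesssim1$ and
\begin{equation}\label{eq:sigma}
\sum\nolimits'\sum_jW_j\sigma_j\lesssim\calW_0+\calW_1+\calD/p .
\end{equation}
The regular children of $x_j$ other than $x_{j+1}$ have total weight
$\lesssim\delta^rW_j\sigma_j$.
\end{lem}

\begin{proof}
Let $\Xi=\max\{t/y_j,y_j/t\}$. By \eqref{eq:axis} and \eqref{eq:mean}, the $L^r$ mean of
$\Phi/A(y_j)$ over $\{t<|\omega|<2t\}$ is at most $C\Xi^{3s}$. Integrating the equation
$-tA'=s(\bbE_s\Phi-A)$ from $y_j$ gives $|A(t)/A(y_j)|\leq C\Xi^{4s}$. Therefore
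\begin{equation}\label{eq:crude}
\int_{t<|\omega|<2t}\chi\big(\Psi/A(y_j)\big)\,d\tau\lesssim\Xi^{1/100},
\end{equation}
and $\sigma_j\lesssim1$. On $\calA$ we also have
$\chi(\Psi/A(y_j))\lesssim\Xi^{1/100}\chi(\eta-1)$.

On $\Sigma_i$, the minimum in the definition of $\sigma_j$ is at most $2^{i-j+1}$ if
$i\leq j$, and at most $4^{\nu(j-i)}$ if $i\geq j$. In the first case
$W_j\lesssim e^{(j-i)/100}W_i$, and in the second $W_j\leq\kappa^{j-i}W_i$. Sum the
resulting geometric series, using \eqref{eq:crude} outside $\calA$. We obtain
\[
\sum_jW_j\sigma_j\lesssim W_0+W_L+\int_\calA m\,\chi(\eta-1)\,d\tau .
\]
On $E$ we have $|\eta|\leq2$ by \eqref{eq:outside}, so
$\chi(\eta-1)\lesssim\Delta(\eta)/p$. With \eqref{eq:holes} this proves \eqref{eq:sigma}.

For the last assertion, normalize so that $y_j=1$ and $\lambda_{k_j}=1$. Then
$|A(1)|=1+o(1)$. Let $g=\phi-A(1)\phi_s=\phi_s\,(\Psi+A-A(1))$. By \eqref{eq:ode} and
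H\"older's inequality,
\[
|A(t)-A(1)|^r\leq(Cs)^r|\log t|^{r-1}\max\{t^{1/4},t^{-\nu/2}\}\,\sigma_j .
\]
As $|\phi_s|^r\calP\,dv\leq t^{-sr}\min\{t^\nu,t^{-1}\}\,d\tau$, it follows that
$\int|g|^r\calP\,dv\lesssim\sigma_j$.

Each child $(u'',y'')$ in question has $d(u'',o)\geq1$. By \eqref{eq:hom}, $H\phi_s$ varies
by at most $2\delta$ between $u''+y''$ and $u''+\delta$. So Lemma
\ref{lem:children}(iii) gives $|Hg(u''+y'')-Hg(u''+\delta)|\geq1$, and Lemma
\ref{lem:deep} applies.
\end{proof}

\subsection{The estimate on the territories}

\begin{lem}\label{lem:energy}
We have
\[
\|f\|_p^p-\|\phi\|_p^p\leq p\beta_0(\calW_0-\nu^{-4}\calW_1)-\calD-\calV
+C^\nu\big(\sqrt p\,\calW_0+\calW_1+\calD/p\big).
\]
\end{lem}

\begin{proof}
Fix a long chain with $o=0$, and let $\mathcal T\Phi=\omega^s\,T(\phi_s\Phi)$ on $\bbH$.
By \eqref{eq:hom} with $a=s$, $\mathcal T1=1$. By \eqref{eq:hom} with $a=\nu-s$ and the
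self-adjointness of $T$,
\begin{equation}\label{eq:adjoint}
\int\mathcal Tg\,d\tau=\langle T(\phi_sg),\phi_{\nu-s}\rangle
=\langle\phi_sg,\omega^{s-\nu}\rangle=\int g\,d\tau
\end{equation}
for every $g\in L^2$ with compact support in $\bbH\setminus\{0\}$.

\emph{Step 1: comparison with Hardy's operator.}
At a point with $|\omega|=t$, put
\[
\mathcal Rg=p\,\omega^s\big(T(\phi_sg)-T(\phi_sg\mathbf 1_{\bbH\setminus B(0,t)})(0)\big).
\]
Then $\mathcal T\Phi=\gamma e_se^{is\theta}A+\mathcal R\Phi/p$, and likewise
$1=\gamma e_se^{is\theta}+\mathcal R1/p$. Hence $|\mathcal R1|\lesssim1$, and at a point
with $|\omega|=t$,
\[
p(\mathcal T\Phi-A)=\mathcal R\big(\Phi-A(t)\big)=:\calL\Psi .
\]
Here $\Phi(v)-A(t)=\Psi(v)-s\int_t^{d(v,0)}\bbE_s\Psi\,dt'/t'$. So $\calL$ is a linear
operator acting on $\Psi$, and it commutes with dilations.

Let $S_i=\{e^i\leq|\omega|<e^{i+1}\}$. We claim that
\begin{equation}\label{eq:off}
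\|\mathbf 1_{S_l}\,\calL\,\mathbf 1_{S_{l+i}}\|_{L^2(\tau)\to L^2(\tau)}
\lesssim\min\{e^{-i/2},e^{i(\nu-1)}\}.
\end{equation}
Take $l=0$ and consider $\mathcal R$ first. For $|i|\leq3$ the bound follows from the $L^2$
boundedness of $C_{\calU^n}$. For $i>3$ it follows from
$|\varrho(u,v)^{-\nu}-\bar\omega^{-\nu}|\lesssim|\omega|^{-\nu-1/2}$, valid for $u\in S_0$
and $v\in S_i$. For $i<-3$ it follows from $|\varrho(u,v)|^{-\nu}\lesssim1$.

To pass to $\calL$, write $\Phi-A(t)=\Psi+(A-A(1))-(A(t)-A(1))$. If $\Psi$ is supported in
$S_i$, then $A-A(1)$ is bounded by $Cs\|\Psi\|_{L^2(\tau)}$. It is supported in the shells
of index at least $i$ if $i\geq0$, and of index at most $i$ if $i<0$. Together with
$|\mathcal R1|\lesssim1$, this proves \eqref{eq:off}.

Put $\xi=\calL\Psi/A$ on $\calA$. By \eqref{eq:off} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:xi}
\int_{\Sigma_j}|\xi|^2d\tau\lesssim\sigma_j .
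\end{equation}

\emph{Step 2: the linear term.}
Let $\psi\in L^2$ have compact support in $\bbH\setminus\{0\}$. If
$\int\bbE_s\psi\,d\tau=0$, then $g=\psi+s\int_t^\infty\bbE_s\psi\,dt'/t'$ has compact support
there too, and \eqref{eq:adjoint} gives $\int\calL\psi\,d\tau=p\int\psi\,d\tau$.
Consequently there is a constant $c_*$ such that
\[
\mathcal N\psi:=\bbE\calL\psi-p(\bbE-\bbE_s)\psi-c_*\bbE_s\psi
\]
has integral zero for every such $\psi$, whether or not $\int\bbE_s\psi\,d\tau$ vanishes.
Testing with $\psi=\mathbf 1_{S_0}$ shows that $|c_*|\lesssim1$. It also shows that $c_*$ is
real, because the reflection $(\zeta,\omega)\mapsto(\bar\zeta,\bar\omega)$ turns
$\calL\mathbf 1_{S_0}$ into its complex conjugate.

Since $p|1-e^{is\theta}/e_s|\leq C\nu$, the operator $\mathcal N$ also satisfies
\eqref{eq:off}. Thus $\mathcal N\Psi=tU'$, where
\[
U(t)=\sum_i\int_0^t\mathcal N(\Psi\mathbf 1_{S_i})\,\frac{dt'}{t'}.
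\]
In each term we may replace $\int_0^t$ by $-\int_t^\infty$. Choosing the side away from
$S_i$, we get $|U|\lesssim|A(y_j)|\,\sigma_j^{1/2}$ on $\Sigma_j$. By \eqref{eq:ode}, the
variation of $m/A=|A|^{p-2}\bar A$ over $[y_{j+1},y_j]$ is
$\lesssim W_j\sigma_j^{1/2}/|A(y_j)|$. Integration by parts gives
\[
\Big|\int_\calA\frac mA\,\mathcal N\Psi\,d\tau\Big|\lesssim
\mathcal E:=W_0+W_L+\sum_jW_j\sigma_j .
\]
As in the proof of Hardy's inequality, $-tm'=\nu\RePt\big((m/A)\bbE_s\Psi\big)$. Therefore
\begin{equation}\label{eq:linear}
\RePt\int_\calA m\big(\xi-p(\eta-1)\big)\,d\tau
\leq p\big(m(y_J)-m(y_{L-J})\big)+C^\nu\mathcal E .
\end{equation}

\emph{Step 3: summation.}
We have the identity
\[
\int_E(|f|^p-|\phi|^p)\,dv=\int_Em\Big(\RePt\big(\xi-p(\eta-1)\big)
+\Delta(1+\xi/p)-\Delta(\eta)\Big)d\tau .
\]
On $E$, \eqref{eq:outside} gives $|1+\xi/p|^p\lesssim1$. Hence
$\Delta(1+\xi/p)\lesssim|\xi|^2$ by Taylor's formula. Extending the linear term from $E$ to
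$\calA$ costs
\[
\RePt\int_{\calA\setminus E}m\big(p(\eta-1)-\xi\big)\,d\tau
\leq\int_{\calA\setminus E}m\big(4|\eta|^{p/4}+1+|\xi|^2\big)\,d\tau .
\]
Now sum over the long chains. Apply \eqref{eq:linear}, \eqref{eq:xi}, \eqref{eq:holes} and
\eqref{eq:sigma}, together with Lemmas \ref{lem:territory} and \ref{lem:m}.
\end{proof}

\subsection{The weight of the initial nodes}
It remains to bound $\calW_0$. The first node of a chain is either fresh or a regular
child which is not heavy.

\begin{lem}\label{lem:fresh}
The fresh nodes have total weight $\lesssim\calW_0/p+(\calV+\calD)/p^2$.
\end{lem}

\begin{proof}
Let $g=|\phi|^{p/2}$ on $E_0$, and let $g=(m|\omega|^{-\nu})^{1/2}(|\eta|^{p/2}-1)_+$ on
each territory, in the coordinates of its chain. By \eqref{eq:Delta},
$\|g\|_2^2\leq\calV+\calD$. Also
\[
|\phi|^{p/2}\lesssim g+\sum_x\lambda_{k(x)}^{p/2}\,\mathbf 1_{B(u,2y)},
\]
where $x=(u,y)$ runs over the nodes of positive index and $k(x)$ is the level of $x$.

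Let $(u^*,y^*)$ be a fresh node of level $k$, and integrate this inequality against
$\calP_{u^*,y^*}$. The left side becomes $p\lambda_k^{p/2}$. The nodes of level at most $k$
contribute $\lesssim\lambda_k^{p/2}$.

Consider next a chain with a node $(u',y')$ of level $k$ and positive index. The terms
belonging to its later nodes are supported in $B(u',2y')$. Their total integral is
$\lesssim\lambda_k^{p/2}y'^\nu$, since $e^{3/2}<16$. As $d(u^*,u')\geq Ry'$, the kernel
$\calP_{u^*,y^*}$ varies by a factor at most $C^\nu$ on $B(u',2y')$. These balls are
disjoint, so all such chains together contribute $\lesssim\lambda_k^{p/2}$.

The remaining terms come from chains whose first node has level $k_0\geq k$. Their sum
$g_k$ satisfies
\[
\lambda_k^{p/2}\|g_k\|_1\lesssim\sum_{\text{chains with }k_0\geq k}e^{-3\nu(k_0-k)/2}\,W_0 .
\]
Since $p\geq K^n$, we conclude that $\calM(g+g_k)\gtrsim p\lambda_k^{p/2}$ on $B(u^*,y^*)$.
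These balls are disjoint for fixed $k$. So the total weight of the fresh nodes is
\[
\lesssim\sum_k\lambda_k^p\,\big|\{\calM g\geq C^{-\nu}p\lambda_k^{p/2}\}\big|
+\frac1p\sum_k\lambda_k^{p/2}\|g_k\|_1
\lesssim\frac{\|g\|_2^2}{p^2}+\frac{\calW_0}p .\qedhere
\]
\end{proof}

We sort the regular first nodes by the position of their parent in its own chain. If the
parent is the last node, we use Lemma \ref{lem:children}(ii); for a chain which is not
long, $W_L\leq e^{6J}W_0$. If the parent has index $j$ with $J\leq j<L-J$, we use Lemma
\ref{lem:sigma}. For all other parents we use Lemma \ref{lem:children}(iii). Together with
Lemma \ref{lem:fresh}, this gives
\begin{align*}
\calW_0\leq{}&3N_\delta\kappa\big(\calW_1+e^{6J}\calW_0\big)
+C^\nu\delta^r\big(\calW_0+\calW_1+\calD/p\big)\\
&+C^\nu\big(\calW_0/p+(\calV+\calD)/p^2\big).
\end{align*}
Since $r\geq\nu/51$, we can fix $\delta$ so that
$C^\nu\delta^r\max\{1,\beta_0\}\leq e^{-\nu}$. This also fixes $N_\delta$. Recall that
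$\kappa=e^{-\sqrt\nu}$ and $e^{6J}\leq C\nu^6$. If $K$ is large enough, the terms containing
$\calW_0$ on the right can be absorbed, and
\[
2p\beta_0\calW_0\leq\tfrac12\,p\beta_0\nu^{-4}\calW_1+\tfrac12(\calD+\calV).
\]
For large $K$, the last term in Lemma \ref{lem:energy} is at most
\[
p\beta_0\calW_0+\tfrac12\,p\beta_0\nu^{-4}\calW_1+\tfrac12\calD .
\]
Substituting both bounds in Lemma \ref{lem:energy} gives $\|f\|_p\leq\|\phi\|_p$. This
proves Theorem \ref{thm:main}. \qed

\section{Proofs of Corollaries \ref{cor:ball} and \ref{cor:exp}}

\begin{proof}[Proof of Corollary \ref{cor:ball}]
Let $\nu=m+\alpha+1$. By duality we may assume $p\geq2$. The Cayley transform, combined
with multiplication by $(1+\xi_\nu)^\nu$, intertwines $P_{\nu,-1}$ with
$C_{\calU^{\nu-1}}$. It carries $d\beta$ to a multiple of $|1+\xi_\nu|^{-2\nu}d\sigma(\xi)$;
see \cite[Section 2.2]{Liu17}. Theorem \ref{thm:main} and unitary invariance therefore
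give, for every unit vector $e\in\bbC^\nu$,
\[
\int|P_{\nu,-1}\phi|^p\,|1+\xi\cdot\bar e|^{\nu(p-2)}d\sigma(\xi)
\leq N(\nu,p)^p\int|\phi|^p\,|1+\xi\cdot\bar e|^{\nu(p-2)}d\sigma(\xi).
\]
Averaging over $e$ removes the weight. Hence $\|P_{\nu,-1}\|_{p\to p}\leq N(\nu,p)$.

On functions of the first $l<\nu$ coordinates, $P_{\nu,-1}$ acts as $P_{l,\nu-l-1}$, and the
normalized $L^p$ norms agree. This is the ball version of the argument for
\cite[Theorem 5]{Liu17}. Thus
\[
\|P_{1,\nu-2}\|_{p\to p}\leq\|P_{m,\alpha}\|_{p\to p}\leq\|P_{\nu,-1}\|_{p\to p}.
\]
The left side is at least $N(\nu,p)$ by \cite{LPZ}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:exp}]
Here $n$ is fixed and the constants may depend on it. We may take $B=B(0,1/16)$. Let
$|\phi|\leq\mathbf 1_B$ and
\[
F=\nu H\phi=\frac{n+1}{n!}\,\Gamma^2\Big(\frac{n+1}2\Big)\,C_{\calU^n}\phi.
\]
For large $p$, let $g$ be the restriction of $\phi_s$ to $\{1<|\omega|<e^{p^2}\}$. Then
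$\|g\|_p^p=\nu p^2$, and on $B$,
\[
Tg=\gamma e_s(1-e^{-\nu p})+O(1/p)=1+O(1/p).
\]
Theorem \ref{thm:main}, applied to $g+\phi$, gives
\[
\int_B\Big|1+\frac{\gamma F+O(1)}p\Big|^pdv\leq\nu p^2+1 .
\]
Taking $p=t^2$, we find that $\{v\in B:\RePt F(v)>t\}$ has measure $O(t^4e^{-t})$,
uniformly in $\phi$. Apply this to finitely many unimodular multiples of $\phi$. It
follows that $\int_Be^{c'|F|}dv$ is uniformly bounded for each $c'<1$.

Conversely, take $\phi=\phi_0\mathbf 1_B$. By \eqref{eq:hom}, $F=-\nu\log w+O(1)$ near the
origin. So $e^{|F|}$ is not integrable on $B$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Cyg} J. Cygan, \emph{Subadditivity of homogeneous norms on certain nilpotent Lie
groups}, Proc. Amer. Math. Soc. \textbf{83} (1981), 69--70.

\bibitem{DL} G. M. Dall'Ara and B. Lamel, \emph{An extremality property of Szeg\H{o}
projections on Heisenberg groups}, arXiv:2209.04209.

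\bibitem{Dos} M. R. Dostani\'c, \emph{Two sided norm estimate of the Bergman projection on
$L^p$ spaces}, Czechoslovak Math. J. \textbf{58} (2008), 569--575.

\bibitem{DR} J. Duoandikoetxea and J. L. Rubio de Francia, \emph{Maximal and singular
integral operators via Fourier transform estimates}, Invent. Math. \textbf{84} (1986),
541--561.

\bibitem{GK} W. E. Gryc and T. Kemp, \emph{Duality in Segal--Bargmann spaces}, J. Funct.
Anal. \textbf{261} (2011), 1591--1623.

\bibitem{HV} B. Hollenbeck and I. E. Verbitsky, \emph{Best constants for the Riesz
projection}, J. Funct. Anal. \textbf{175} (2000), 370--392.

\bibitem{KV} A. Kor\'anyi and S. V\'agi, \emph{Singular integrals on homogeneous spaces and
some problems of classical analysis}, Ann. Scuola Norm. Sup. Pisa \textbf{25} (1971),
575--648.

\bibitem{Lieb} E. H. Lieb, \emph{Gaussian kernels have only Gaussian maximizers}, Invent.
Math. \textbf{102} (1990), 179--208.

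\bibitem{Liu15} C. Liu, \emph{Sharp Forelli--Rudin estimates and the norm of the Bergman
projection}, J. Funct. Anal. \textbf{268} (2015), 255--277.

\bibitem{Liu17} C. Liu, \emph{Norm estimates for the Bergman and Cauchy--Szeg\"o projections
over the Siegel upper half-space}, arXiv:1701.01979.

\bibitem{LPZ} C. Liu, A. Per\"al\"a and L. Zhou, \emph{Two-sided norm estimates for
Bergman-type projections with an asymptotically sharp lower bound}, Rev. Mat. Iberoam.
\textbf{34} (2018), 1427--1441.

\bibitem{NT} A. Naor and T. Tao, \emph{Random martingales and localization of maximal
inequalities}, J. Funct. Anal. \textbf{259} (2010), 731--779.

\bibitem{Ste} E. M. Stein, \emph{Harmonic Analysis}, Princeton University Press, 1993.

\bibitem{Zhu} K. Zhu, \emph{A sharp norm estimate of the Bergman projection on $L^p$
spaces}, Contemp. Math. \textbf{404} (2006), 199--205.

\end{thebibliography}

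\end{document}
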